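\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bg}{\overline{g}}
\newcommand{\bR}{\overline{R}}
\newcommand{\bRic}{\overline{\operatorname{Ric}}}
\newcommand{\bRm}{\overline{\operatorname{Rm}}}
\newcommand{\bN}{\overline{\nabla}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
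\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A Weighted Volume for Ricci Flows with Nilpotent Symmetry]{A Weighted Volume for Ricci Flows \\ with Nilpotent Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction and Summary of Results}

A Ricci flow that collapses with bounded normalized curvature has limits with local nilpotent symmetry \cite{Lott1}. Lott analyzed the blowdowns of such limits when the symmetry is abelian, by means of an expander entropy on the base of the fibration \cite{Lott2}. Gindi \cite{Gindi} treated nonabelian nilpotent bundles whose connection is flat. He obtained rigidity for their blowdown limits, showed that the limits are locally expanding solitons when the group is the Heisenberg group $Nil^3$, and classified these solitons in dimension four.

Gindi's proof uses two entropies. It requires a solution of the conjugate heat equation on $(0,\infty)$ that subconverges under blowdown, a change of gauge, and a separate minimum principle argument to remove the potential function from the limiting equations.

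In this paper we prove the same blowdown theorems without any of these steps. We use one explicit integral, the normalized volume of the base weighted by the exponential of a scalar curvature. Its derivative is found from the standard evolution equations on the total space, and its equality case is the desired rigidity. One further computation, which the $Nil^3$ theorems do not need, extends the soliton theorem to every nilpotent group.

\subsection{Summary of Results}

\subsubsection{Background and Notation}

Let $\cG$ be a nilpotent Lie group with Lie algebra $\fg$, and let $P\to M$ be a principal $\cG$-bundle over a closed $n$-manifold. We allow $P$ to be \emph{twisted}, as in \cite{Lott2,LT,Wood}. For us this means that its transition maps have the form $(x,a)\mapsto(x,\gamma(x)\alpha(a))$, where $\alpha$ is a locally constant automorphism of $\cG$ with $|\det d\alpha|=1$. Ordinary principal bundles are the case $\alpha=\Id$. A tensor is \emph{invariant} if it is preserved by right translations in each chart.

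The invariant vertical vector fields are the sections of the adjoint bundle $\fG\to M$. Their Lie bracket is a tensor $\mu$ on $\fG$. An invariant metric $\bg$ amounts to a metric $g$ on $M$, a metric $G$ on $\fG$ and a connection $A$ on $P$. The latter has curvature $F$ and induces a connection $D$ on $\fG$ with $D\mu=0$. We write $\Ric_G$, $\Rc=G^{-1}\Ric_G$ and $R_G$ for the Ricci tensor, Ricci endomorphism and scalar curvature of the fibers. With $\{v_a\}$ an orthonormal frame on $M$, we set
\begin{gather*}
\theta=\tfrac12G^{-1}DG,\qquad \tau=\sum_a(D_a\theta)_a,\qquad \rho=-R_G,\\
\cS(v,w)=\Ric_g(v,w)-\tr(\theta_v\theta_w),\qquad S=\tr_g\cS=R_g-\tfrac14|DG|^2.
\end{gather*}
The endomorphisms $\theta_v$ and $\tau$ are symmetric, and $2G\tau=\sum_a(D_aD_aG-D_aG\,G^{-1}D_aG)$. For an endomorphism $T$ of $\fG$ and $\nu\in\wedge^2\fG^*\otimes\fG$, put
\[
T\cdot\nu=T\nu(\cdot,\cdot)-\nu(T\cdot,\cdot)-\nu(\cdot,T\cdot),\qquad \delta(T)=T\cdot\mu .
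\]
Thus $T$ is a derivation exactly when $\delta(T)=0$.

\begin{defn}\label{def:limit}
A \emph{flat invariant flow} is an invariant Ricci flow $\bg(t)$, $t\in(0,\infty)$, on such a bundle $P$, with $F=0$ for all $t$. A \emph{blowdown limit} of it is a family of metrics
\[
\bg_\infty(t)=\lim_{i\to\infty}\psi_i^*\big(s_i^{-1}\bg(s_it)\big),\qquad s_i\to\infty,
\]
on a bundle $P_\infty\to M_\infty$ of the same kind. Here the $\psi_i:P_\infty\to P$ are bundle isomorphisms, which need only be equivariant up to locally constant automorphisms of $\cG$. The convergence is smooth on compact subsets of $P_\infty\times(0,\infty)$.
\end{defn}

A blowdown limit is again a flat invariant flow, and we omit the subscript $\infty$ from its data. Definition \ref{def:limit} contains the setting of \cite{Gindi}. We include twisting because the base of an untwisted bundle over a circle collapses under blowdown \cite[Corollary D]{Wood}.

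\subsubsection{Rigidity and Solitons}

The next three theorems are due to Gindi. They are Theorem 8.1, Theorems 10.1 and 10.3, and Theorem 11.1 of \cite{Gindi}, respectively.

\begin{thm}\label{thm:rigid}
Every blowdown limit of a flat invariant flow satisfies:
\begin{enumerate}
\item[1)] the harmonic-Einstein equations $\tau=0$ and $\cS+\frac{g}{2t}=0$;
\item[2)] $\delta(\theta)=0$, $\tr\theta=0$ and $D\Rc=0$;
\item[3)] $\partial_tA=0$, $\partial_tD=0$, $\partial_tG=-2\Ric_G$ and $g(t)=t\,g(1)$;
\item[4)] $dR_G=0$ and $\partial_tR_G=2|\Rc|^2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:nil}
Let $\cG=Nil^3$ and let $Z\subset\fG$ be the bundle of centers. Every blowdown limit of a flat invariant flow is locally an expanding Ricci soliton. In addition:
\begin{enumerate}
\item[1)] $R_G=-\frac1{6t}$ and $\delta\big(\Rc+\frac{\Id}{2t}\big)=0$;
\item[2)] the splitting $\fG=Z^\perp\oplus Z$ is $D$-parallel and independent of $t$;
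\item[3)] $\theta|_Z=0$ and $\tr\theta|_{Z^\perp}=0$;
\item[4)] $G(t)=t^{1/3}G(1)$ on $Z^\perp$, and $G(t)=t^{-1/3}G(1)$ on $Z$.
\end{enumerate}
\end{thm}

If $n=1$, then $F=0$ automatically.

\begin{thm}\label{thm:four}
Let $\cG=Nil^3$ and $n=1$. Any blowdown limit has local charts $U\times Nil^3$, with a coordinate $s$ on $U$ and a basis $x_1,x_2,x_3$ of $\fg$ with $x_3$ central, in which the slices $U\times\{a\}$ are horizontal and
\[
g(t)=\frac t2\,(\tr X^2)\,ds^2,\qquad
\big(G(x_i,x_j)\big)=\begin{pmatrix}t^{1/3}e^{sX}&0\\0&t^{-1/3}\end{pmatrix}.
\]
Here $X$ is a diagonal, traceless $2\times2$ matrix, which may be taken to be $\diag(1,-1)$.
\end{thm}

Among four dimensional nilpotent bundles with a base of positive dimension, this is the only nonabelian case. As in \cite{Gindi}, Theorem \ref{thm:four} therefore completes the local classification that Lott gave for abelian groups \cite{Lott2}.

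Our method also gives the following extension, which we have not found in the literature for $n\geq2$.

\begin{thm}\label{thm:general}
For any nilpotent $\cG$ and any $n$, every blowdown limit of a flat invariant flow satisfies $\delta\big(\Rc+\frac{\Id}{2t}\big)=0$ and is locally an expanding Ricci soliton.
\end{thm}

\subsubsection{The Weighted Volume}

For a smooth function $\phi$ on $M\times(0,\infty)$, define
\begin{equation}\label{eq:V}
\cV_\phi(t)=t^{-n/2}\int_Me^{-tS-\phi}\,dV_g .
\end{equation}
The choice $\phi=0$ yields Theorem \ref{thm:rigid}, and $\phi=t\rho$ yields Theorem \ref{thm:nil}. A small multiple of $t\rho-t^2|\Rc|^2$ yields Theorem \ref{thm:general}.

\subsubsection{Earlier Work}

The unweighted normalized volume is a classical monotone quantity \cite{Ham,FIN}. Lott used it to obtain the harmonic-Einstein equations for limits on flat $\mathbb{R}^N$-bundles \cite[Section 4]{Lott1}, and this is the closest precedent for our argument. We have not seen the weight $e^{-tS}$ used before.

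Several ingredients are known, although we derive them below. The evolution of the weighted scalar curvature along a forward heat equation appears in work of Streets \cite{Streets}. In the abelian case the equation for $S$ is that of the harmonic-Ricci flow \cite{Lott1,Muller}. The equation for $\rho$, and the sharp decay of $\rho$ on $Nil^3$-bundles over a circle, are due to Gindi and Streets \cite{GS2}. The moment map description of $\Rc$ is taken from Lauret \cite{Lauret}. The favorable sign of the term $|\delta(\theta)|^2$ was discovered by Gindi, and $t\rho-t^2|\Rc|^2$ is the negative of his functional for Lie groups \cite{Gindi}.

For $n=1$ and all simply connected nilpotent groups, Wood \cite{Wood} recently proved that some sequence of blowdowns converges to a solvsoliton. He uses a bracket flow, the one dimensional energy of \cite{GS2}, and a further subsequential limit. Like Gindi, we assume that a limit exists, and we identify every such limit.

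\section{Background: Curvature of Flat Nilpotent Bundles}

\subsection{Ricci Curvature of the Fibers}

Norms of tensors are full contractions. The operation $T\cdot\nu$ is a Lie algebra representation, and the adjoint of $T\cdot{}$ is $T^*\cdot{}$. A metric nilpotent Lie algebra with orthonormal basis $\{e_i\}$ has Ricci tensor \cite[7.38]{Besse}
\[
\Ric_G(\eta,\eta)=-\tfrac12\sum_i|\mu(\eta,e_i)|^2+\tfrac14\sum_{i,j}\ip{\mu(e_i,e_j),\eta}^2 .
\]
Equivalently,
\begin{equation}\label{eq:moment}
4\ip{\Rc,T}=\ip{\delta(T),\mu}\qquad\text{for every }T.
\end{equation}
Since $\delta(\Id)=-\mu$, we have $\rho=\frac14|\mu|^2$.

\begin{lemma}\label{lem:var}
Fix $\mu$, and let $G$ vary with a parameter $u$ according to $G'=2G(K\cdot,\cdot)$. Put $\nabla=\frac{d}{du}+K$. Then $\nabla\mu=\delta(K)$ and, for every $T$,
\begin{align}
\rho'&=\tfrac12\ip{\delta(K),\mu}=2\ip{\Rc,K},\label{eq:drho}\\
4\ip{\nabla\Rc,T}&=\ip{\delta(T+T^*),\delta(K)},\label{eq:dRc}\\
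4\ip{[K,\Rc],T}&=\ip{\delta(T-T^*),\delta(K)}.\label{eq:comm}
\end{align}
In particular, $\delta(K)=0$ implies $\Rc'=\nabla\Rc-[K,\Rc]=0$.
\end{lemma}

\begin{proof}
The connection $\nabla$ is metric and $\nabla\mu=K\cdot\mu$, which gives (\ref{eq:drho}). Differentiating (\ref{eq:moment}) with $T$ parallel gives (\ref{eq:dRc}). Since $K$ is symmetric, the left side of (\ref{eq:comm}) equals $4\ip{\Rc,[K,T]}=\ip{K\cdot\delta(T)-T\cdot\delta(K),\mu}$, and this is the right side.
\end{proof}

\subsection{The Invariant Ricci Flow Equations}

Suppose $F=0$. A local horizontal section of $P$ gives a \emph{flat chart} $U\times\cG$, in which $D$ is the trivial connection and $\bg=g+G$. Lemma \ref{lem:var} then applies in the directions $v$ of $M$, with $K=\theta_v$ and $\nabla=D+\theta$. As $[\theta_a,\theta_a]=0$, we also have $\tau=\sum_a(\nabla_a\theta)_a$. Taking the divergence of $d\rho=2\ip{\Rc,\theta}$ and using (\ref{eq:dRc}), we find
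\begin{equation}\label{eq:laprho}
\Delta\rho=2\ip{\Rc,\tau}+|\delta(\theta)|^2 .
\end{equation}

The transition maps of $\fG$ have determinant $\pm1$, so $h=\frac12\log\det G$ is a function on $M$ once a basis of $\fg$ is fixed. It satisfies $dh=\tr\theta$ and $\Delta h=\tr\tau$.

Bars will denote quantities computed on $(P,\bg)$. In a flat chart the horizontal leaves are totally geodesic and isometric to $(U,g)$. For basic $v$ and invariant vertical $\eta$ we have $\bN_\eta v=\theta_v\eta$ and $\bN_v\eta=\nabla_v\eta$. Hence, for a function $u$ on $M$,
\begin{equation}\label{eq:hess}
\bN^2u=\theta_{\nabla u}\oplus\nabla^2u,\qquad \bD u=\Delta u+\ip{\nabla h,\nabla u}.
\end{equation}
The Gauss and Riccati equations give
\begin{align*}
\textstyle\sum_i\bRm(\eta,e_i,e_i,\eta)&=\textstyle\ip{(\Rc-\theta_{\nabla h}+\sum_a\theta_a^2)\eta,\eta},\\
\bRm(\eta,v,v,\eta)&=-\ip{((\nabla_v\theta)_v+\theta_v^2)\eta,\eta}.
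\end{align*}
Tracing them, we obtain a special case of O'Neill's formulas \cite[9.36]{Besse} (compare \cite{GS1}). In vertical and horizontal blocks it reads
\begin{equation}\label{eq:blocks}
\bRic+\bN^2h=\begin{pmatrix}\Rc-\tau&B\\B^*&\cS\end{pmatrix}.
\end{equation}
Here $B$ is the mixed part of $\bRic$, for which no formula will be needed. The trace of (\ref{eq:blocks}) is $\bR+\bD h=S-\rho-\Delta h$, that is,
\begin{equation}\label{eq:weighted}
S-\rho=\bR+2\bD h-|\nabla h|^2 .
\end{equation}
Finally, differentiate $\bg=g+G(A\cdot,A\cdot)$ in time. By (\ref{eq:hess}) and (\ref{eq:blocks}), a flat invariant flow satisfies
\begin{equation}\label{eq:flow}
\tfrac12G^{-1}\partial_tG=\tau-\Rc+\theta_{\nabla h},\qquad
\partial_tg=-2\cS+2\nabla^2h,\qquad
G(\partial_tA\,\cdot,\cdot)=-2B .
\end{equation}

\section{Monotonicity of the Weighted Volume}

Let $\Box=\partial_t-\bD$ be the heat operator of the total space, and set
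\[
Q=2\big|\cS+\tfrac{g}{2t}\big|^2+2|\tau|^2+4|B|^2+|\delta(\theta)|^2 .
\]

\begin{thm}\label{thm:mono}
Along a flat invariant flow, for any smooth $\phi$,
\[
\frac{d}{dt}\cV_\phi=-t^{-n/2}\int_M\Big(tQ+\Box\phi+|\nabla(tS+\phi)|^2\Big)e^{-tS-\phi}\,dV_g .
\]
\end{thm}

The proof rests on two evolution equations.

\begin{lemma}\label{lem:evol}
Along a flat invariant flow,
\begin{align}
\Box\rho&=-2|\Rc|^2-|\delta(\theta)|^2,\label{eq:boxrho}\\
\Box S&=2|\cS|^2+2|\tau|^2+4|B|^2+|\delta(\theta)|^2.\label{eq:boxS}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{eq:drho}) and (\ref{eq:flow}), $\partial_t\rho=2\ip{\Rc,\tau}-2|\Rc|^2+\ip{\nabla h,\nabla\rho}$. Together with (\ref{eq:laprho}) and (\ref{eq:hess}), this proves (\ref{eq:boxrho}).

The trace of the first equation in (\ref{eq:flow}) says that $\Box h=\rho$. The standard identities for a Ricci flow therefore give
\[
\Box\bR=2|\bRic|^2,\qquad
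\Box\bD h=\bD\rho+2\ip{\bRic,\bN^2h},\qquad
\Box|\nabla h|^2=2\ip{\nabla h,\nabla\rho}-2|\bN^2h|^2 .
\]
Insert these in (\ref{eq:weighted}), and then use (\ref{eq:blocks}) and (\ref{eq:laprho}):
\begin{align*}
\Box(S-\rho)&=2|\bRic+\bN^2h|^2+2\Delta\rho\\
&=2|\cS|^2+4|B|^2+2|\Rc-\tau|^2+4\ip{\Rc,\tau}+2|\delta(\theta)|^2 .
\end{align*}
Adding (\ref{eq:boxrho}) proves (\ref{eq:boxS}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
By (\ref{eq:flow}), $\partial_t\,dV_g=(\Delta h-S)\,dV_g$. For any function $w$, the expression $\bD w+w\Delta h=\operatorname{div}(\nabla w+w\nabla h)$ integrates to zero over $M$. Hence
\[
\frac{d}{dt}\int_Mw\,dV_g=\int_M(\Box w-Sw)\,dV_g .
\]
Take $w=t^{-n/2}e^{-y}$ with $y=tS+\phi$. Then
\[
\Box w-Sw=-\Big(\frac n{2t}+2S+t\,\Box S+\Box\phi+|\nabla y|^2\Big)w .
\]
Since $\frac n{2t}+2S+2t|\cS|^2=2t|\cS+\frac g{2t}|^2$, the first three terms add up to $tQ$ by (\ref{eq:boxS}).
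\end{proof}

\section{Blowdown Limits and the Weighted Volume}

\begin{cor}\label{cor:limit}
Let $\phi$ be a fixed polynomial in $t\rho$ and $t^2|\Rc|^2$. Suppose that $tQ+\Box\phi\geq0$ on every flat invariant flow with group $\cG$. Then $tQ+\Box\phi\equiv0$ on every blowdown limit of such a flow.
\end{cor}

\begin{proof}
For the original flow $\bg$, the function $\cV_\phi$ is positive and nonincreasing, so it has a limit $\ell$ as $t\to\infty$. The expression (\ref{eq:V}) is unchanged by bundle isomorphisms and by parabolic rescaling. As the base is compact,
\[
\cV_\phi[\bg_\infty](t)=\lim_{i\to\infty}\cV_\phi[\bg](s_it)=\ell\qquad\text{for all }t>0.
\]
Now apply Theorem \ref{thm:mono} to $\bg_\infty$. The integral vanishes and its integrand is a sum of nonnegative terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Corollary \ref{cor:limit} with $\phi=0$ gives $Q=0$ in the limit. This is Part 1), together with $B=0$ and $\delta(\theta)=0$. Since $\Delta h=\tr\tau=0$ on a closed manifold, $\tr\theta=dh=0$. Lemma \ref{lem:var} gives $D\Rc=0$ and $d\rho=0$. Part 3) now follows from (\ref{eq:flow}), and the remaining equation of Part 4) from (\ref{eq:boxrho}).
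\end{proof}

\section{Blowdown Limits and Solitons}

We first record how the nilsoliton condition on the fibers produces a soliton on the total space. The argument is the usual one for nilsolitons \cite{Lauret}, carried out fiber by fiber as in \cite{Gindi}. Let $\widetilde{\cG}$ be the simply connected group with Lie algebra $\fg$.

\begin{lemma}\label{lem:soliton}
Suppose that on a blowdown limit $\Lambda=-\big(\Rc+\frac{\Id}2\big)\big|_{t=1}$ is a derivation. Then
\begin{equation}\label{eq:selfsim}
G(t)=t\,G(1)(t^\Lambda\cdot,t^\Lambda\cdot).
\end{equation}
Over a connected flat chart, the lift of the limit to $U\times\widetilde{\cG}$ is an expanding Ricci soliton.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:rigid}, one flat chart serves for all $t$, and in it $\Lambda$ is a constant derivation of $\fg$. Since $t^\Lambda$ is an automorphism, the right side of (\ref{eq:selfsim}) has Ricci tensor $(t^\Lambda)^*\Ric_{G(1)}$. Its time derivative is $(t^\Lambda)^*\big(G(1)+2G(1)(\Lambda\cdot,\cdot)\big)=-2(t^\Lambda)^*\Ric_{G(1)}$. So both sides of (\ref{eq:selfsim}) solve the ODE $\partial_tG=-2\Ric_G$. They agree at $t=1$, hence always.

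Let $\Psi_t$ be the identity on $U$ times the automorphism of $\widetilde{\cG}$ with differential $t^\Lambda$. Then (\ref{eq:selfsim}) and $g(t)=t\,g(1)$ say that $\bg_\infty(t)=t\,\Psi_t^*\bg_\infty(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Choose an orthonormal basis of a fiber of $\fG$ with $e_3$ central, so that $\mu(e_1,e_2)=ce_3$ with $c\neq0$. Then
\begin{equation}\label{eq:heis}
\rho=\tfrac12c^2>0,\qquad \Rc=\diag(-\rho,-\rho,\rho),\qquad \delta(\Rc)=3\rho\,\mu .
\end{equation}
On any flat invariant flow, (\ref{eq:boxrho}) becomes $\Box\rho=-6\rho^2-|\delta(\theta)|^2$. The maximum principle, started at a time $\varepsilon\downarrow0$, gives $\rho\leq\frac1{6t}$. Therefore
\[
tQ+\Box(t\rho)=t\big(Q-|\delta(\theta)|^2\big)+\rho\,(1-6t\rho)
\]
is a sum of two nonnegative terms. By Corollary \ref{cor:limit} both vanish in the limit, so $\rho=\frac1{6t}$. With (\ref{eq:heis}), this proves Part 1).

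Lemma \ref{lem:soliton} now applies, and the limit is locally an expanding soliton. The $D$-parallel endomorphism $\Lambda$ equals $-\frac13$ on $Z^\perp$ and $-\frac23$ on $Z$, so (\ref{eq:selfsim}) gives Parts 2) and 4). Finally, the symmetric derivation $\theta_v$ preserves $Z$ and hence $Z^\perp$. Applying it to $\mu(e_1,e_2)$ shows that its traces on $Z$ and $Z^\perp$ are equal. Their sum is zero, which proves Part 3).
\end{proof}

\section{Blowdown Limits and Solitons: One Dimensional Base}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Work at $t=1$ in a flat chart, and let $s$ be arclength for $g(1)$. The equation $\tau=0$ says that $X=2\theta_{\partial_s}$ is constant. Hence $G_s=G_0(e^{sX}\cdot,\cdot)$. By Theorem \ref{thm:nil}, $X$ vanishes on $Z$ and is symmetric and traceless on $Z^\perp$. The equation $\cS=-\frac12g$ reads $\tr X^2=2$. So $X|_{Z^\perp}=\diag(1,-1)$ in a suitable $G_0$-orthonormal basis with $x_3\in Z$, and $g(1)=\frac12(\tr X^2)\,ds^2$. The dependence on $t$ is given by $g(t)=t\,g(1)$ and Part 4) of Theorem \ref{thm:nil}.
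\end{proof}

This completes the proofs of Gindi's theorems.

\section{Blowdown Limits and Solitons: General Nilpotent Groups}

Let $m=\dim\cG$. We need one more evolution inequality.

\begin{lemma}\label{lem:E}
Along a flat invariant flow,
\[
\Box|\Rc|^2\leq-|\delta(\Rc)|^2+\frac{9m}{t}\,|\delta(\theta)|^2 .
\]
\end{lemma}

\begin{proof}
By (\ref{eq:dRc}) and (\ref{eq:flow}),
\[
\partial_t|\Rc|^2=\ip{\delta(\Rc),\delta(\tau-\Rc+\theta_{\nabla h})},\qquad
d|\Rc|^2=\ip{\delta(\Rc),\delta(\theta)}.
\]
Take the divergence of the second identity, using $\nabla_a\mu=\delta(\theta_a)$. The terms containing $\tau$ and $\nabla h$ cancel from $\Box|\Rc|^2$, and we are left with
\[
\Box|\Rc|^2=-|\delta(\Rc)|^2-\sum_a\big\langle\delta(\nabla_a\Rc)+\Rc\cdot\delta(\theta_a)+\theta_a\cdot\delta(\Rc),\ \delta(\theta_a)\big\rangle .
\]
Put $C_a=[\theta_a,\Rc]$, which is skew. Then $\theta_a\cdot\delta(\Rc)=\Rc\cdot\delta(\theta_a)+\delta(C_a)$. By (\ref{eq:dRc}) and (\ref{eq:comm}),
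\[
\ip{\delta(\nabla_a\Rc),\delta(\theta_a)}=2|\nabla_a\Rc|^2\geq0,\qquad
\ip{\delta(C_a),\delta(\theta_a)}=2|C_a|^2\geq0 .
\]
Since $|T\cdot\nu|\leq3|T||\nu|$, it follows that $\Box|\Rc|^2\leq-|\delta(\Rc)|^2+6|\Rc|\,|\delta(\theta)|^2$.

It remains to bound $|\Rc|$. Taking $T=\Rc$ in (\ref{eq:moment}) gives $|\Rc|\leq3\rho$. Also $\rho^2\leq m|\Rc|^2$, so $\Box\rho\leq-\frac2m\rho^2$ by (\ref{eq:boxrho}). The maximum principle yields $\rho\leq\frac m{2t}$, and hence $6|\Rc|\leq\frac{9m}t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By (\ref{eq:moment}),
\[
t^2\big|\delta\big(\Rc+\tfrac{\Id}{2t}\big)\big|^2=t^2|\delta(\Rc)|^2-4t|\Rc|^2+\rho .
\]
Let $\phi=\frac1{1+9m}\big(t\rho-t^2|\Rc|^2\big)$. Combining this identity with (\ref{eq:boxrho}) and Lemma \ref{lem:E} gives
\[
tQ+\Box\phi\ \geq\ t\big(Q-|\delta(\theta)|^2\big)+\frac{t^2}{1+9m}\big|\delta\big(\Rc+\tfrac{\Id}{2t}\big)\big|^2\ \geq\ 0 .
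\]
By Corollary \ref{cor:limit}, $\delta(\Rc+\frac{\Id}{2t})=0$ in the limit. Lemma \ref{lem:soliton} finishes the proof.
\end{proof}

\begin{rmk}
The maps $\psi_i$ were used only to pass $\cV_\phi$ to the limit. Theorems \ref{thm:rigid} and \ref{thm:general} therefore remain true when the nilpotent group changes in the limit. It suffices that the rescaled data $(g,G,D,\mu)$, pulled back by isomorphisms of vector bundles, converge smoothly to the data of a flat invariant flow over a closed base.
\end{rmk}

\end{document}
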